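\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\def\la{\langle}
\def\ra{\rangle}
\def\fh{\mathcal{F}_h}
\def\fs{\mathcal{F}_*}
\def\E{\mathbb{E}}
\def\A{\mathcal{A}}

\begin{document}
\begin{center}
{\Large\bf Exact high-force laws for polymers with fixed bond angles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the freely jointed chain law $1-x\simeq k_BT/fa$, with the exact value of $a$, for every long periodic chain of rigid bonds whose joints are free or have fixed obtuse valence angles. Bending, torsional, excluded volume and screened interactions are allowed, and neither a straight ground state nor virtual bonds are assumed. The extension missing per repeat unit is asymptotically $\kappa k_BT/f$, where $\kappa$ is a multiple of $1/4$ determined by the geometry. For planar backbones, such as the polyethylene zigzag, we also obtain the next term: $1-x=(k_BT/fa)[1-\sqrt{\fs/f}+o(f^{-1/2})]$. The force $\fs$ is explicit and does not depend on the interactions. This term is absent from the unified stretching equation of Toan and Thirumalai. For the freely rotating chain we compute three terms, with an error bound that is uniform in the bond angle.
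\end{abstract}

\section{Introduction}
As the force $f$ on a discrete semiflexible polymer grows, its relative extension $x$ passes from the worm-like chain (WLC) law $1-x\propto f^{-1/2}$~\cite{MS} to the freely jointed chain (FJC) law $1-x\propto f^{-1}$~\cite{LNK,Rosa}. Toan and Thirumalai~\cite{TT} argued by scaling that this happens for any chain Hamiltonian, and proposed the equation
\begin{equation}\label{TT}
1-x\approx\frac{\xi_t}{(\lambda_K^\alpha+a^\alpha)^{1/\alpha}},\qquad \xi_t=\frac{k_BT}{f},\qquad\lambda_K=\sqrt{c\,\xi_t\xi_p}.
\end{equation}
Here $\xi_p$ is the persistence length, $a$ is the monomer spacing, and $c\approx4$ and $\alpha>1$ are fitted. The FJC regime begins at $\fh=c\,k_BT\xi_p/a^2$. The argument needs a straight ground state. Chemical backbones have nonzero bond angles, and for them the existence of suitable virtual bonds is assumed.

What is known about such backbones is approximate or numerical. Livadaru, Netz and Kreuzer~\cite{LNK} found $1-x\approx\xi_t/2b$ from transfer matrix calculations for the freely rotating chain (FRC) with bond length $b$. Later work includes a mapping of a zigzag onto a discrete WLC~\cite{Tk}, a crossover formula tested by simulation~\cite{DCR}, and a model of polypeptides with restricted rotations~\cite{Hanke}. Recently Zhu and Brassart~\cite{ZB} proposed a parameter-free interpolation formula for the FRC. We know of no proof of a high-force law for long chains with fixed bond angles, nor of a calculation of the corrections to it.

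Here we derive the law for a general periodic backbone with interactions. If a repeat unit has $p$ bonds and maximal extension $\ell$, then
\begin{equation}\label{law1}
1-x=\frac{\xi_t}{a}\,[1+o(1)],\qquad a=\frac{\ell}{\kappa},\qquad\kappa=\frac{p+r}{2}-\frac q4 .
\end{equation}
The integer $r$ counts the bonds of a unit that align with the force, and $q$ counts the geometric constraints that are saturated but carry no load. When every joint carries load, the stretched chain is planar, and
\begin{equation}\label{law2}
1-x=\frac{\xi_t}{a}\left[1-\sqrt{\frac{\fs}{f}}+o(f^{-1/2})\right],\qquad a=\frac{2\ell}{p},\qquad \fs=\frac{k_BT\,a}{16p}\sum_{i=1}^p\frac1{m_i^2}.
\end{equation}
The $m_i$ are the distances of the backbone atoms from an axis specified below. The square root arises because torsional fluctuations bend the chain within its own plane at second order, which creates a soft mode that a harmonic analysis misses. Equation~\eqref{TT} has no such term for any $\alpha>1$.

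\section{Theory}
The chain has bonds $b_i\mathbf t_i$, $i=1,\dots,N+1$, with $|\mathbf t_i|=1$. Joint $i$ connects bonds $i$ and $i+1$. It is either \emph{free}, or \emph{fixed} by $\mathbf t_i\cdot\mathbf t_{i+1}=\cos\gamma_i$ with $0<\gamma_i<\pi/2$. These data have period $p$, and $N=np$. In the reference average $\E$, the vector $\mathbf t_1$ is uniform on the sphere, and each later $\mathbf t_{i+1}$ is uniform on the sphere or on its cone. Let $\theta_i$ be the angle between $\mathbf t_i$ and the force, and $z=\sum b_i\cos\theta_i$. Energies are in units of $k_BT$, and $F=1/\xi_t$. In this section $C$ and $c$ denote positive constants independent of $n$ and of large $F$.

\subsection{The fully stretched state solves a convex problem}
At a fixed joint, the spherical triangle inequalities say that the three affine functions
\begin{equation}\label{con}
\theta_i+\theta_{i+1}-\gamma_i,\qquad \gamma_i-\theta_i+\theta_{i+1},\qquad \gamma_i+\theta_i-\theta_{i+1}
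\end{equation}
are nonnegative. We call them \emph{constraints}. For angles in $[0,\pi/2]$ there are no other restrictions. The inequalities survive the truncation $\theta_j\to\min(\theta_j,\theta_0)$ for any $\theta_0\ge\max\gamma_i$.

Let $\theta^*$ maximize $\sum_{i=1}^pb_i\cos\theta_i$ over the allowed $p$-periodic sequences in $[0,\pi/2]$, and let $\ell$ be the maximum. The maximizer is unique by strict concavity, and truncation gives $\theta^*_i<\pi/2$. A constraint $s$ is \emph{active} if it vanishes at $\theta^*$. The Kuhn--Tucker conditions, which characterize the maximizer, provide periodic multipliers with
\begin{equation}\label{KT}
b_i\sin\theta_i^*=\sum_{s\ \rm active}m_s\,\frac{\partial s}{\partial\theta_i},\qquad m_s\ge0 .
\end{equation}
The bound $\theta_i\ge0$ needs no multiplier. It follows from~\eqref{con} if bond $i$ has a fixed joint, and otherwise $\theta_i^*=0$ is a stationary point.

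An active constraint is \emph{taut} if $m_s>0$ in some solution of~\eqref{KT}, and \emph{marginal} otherwise. By averaging solutions we may take $m_s>0$ for all taut $s$. A bond is \emph{axial} if $\theta_i^*=0$. In~\eqref{law1}, $r$ is the number of axial bonds and $q$ the number of marginal constraints per period.

A fixed joint with no axial bond has at most one active constraint, because the pairwise sums in~\eqref{con} are $2\theta_{i+1}$, $2\theta_i$ and $2\gamma_i$. A fixed joint of an axial bond $j$ has exactly two. Both are marginal, because in~\eqref{KT} for bond $j$ the left side is zero and every nonzero derivative is $+1$. We call a joint taut if it has a taut constraint, and write $s_i$ and $m_i$ for that constraint and its multiplier.

Put $u_i=\theta_i-\theta_i^*$ and $\bar\theta_i=\min(\theta_i,\pi/2)$, and define
\[
W_i=b_i\left[\cos\theta_i^*-\cos\theta_i-(\bar\theta_i-\theta_i^*)\sin\theta_i^*\right]=\tfrac12b_i\cos\theta_i^*\,u_i^2+O(|u_i|^3).
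\]
This function is strictly convex on $[0,\pi/2]$ and increasing on $[\pi/2,\pi]$, so $W_i\ge cu_i^2$. Multiplying~\eqref{KT} by $\bar\theta_i-\theta_i^*$ and summing gives, for every conformation,
\begin{equation}\label{energy}
n\ell-z=\sum_{i=1}^NE_i+O(1),\qquad E_i=m_is_i(\bar\theta)+\tfrac12(W_i+W_{i+1})\ \ge\ c\,(u_i^2+u_{i+1}^2).
\end{equation}
The term $m_is_i\ge0$ is present only at taut joints, and the $O(1)$ comes from the ends. Thus $\ell$ is the maximal extension per period among all conformations, periodic or not. Maximal extensions of finite fixed-angle chains have been studied in computational geometry~\cite{BO,BS}. What we need in addition is the decomposition~\eqref{energy}.

\subsection{Interactions and the transfer operator}\label{sec:T}
Let the interaction energy be $V=\sum_IV_I$, where $I$ runs over intervals of consecutive bonds. Each $V_I$ is a rotation invariant function of the bonds in $I$, possibly $+\infty$, and the family has period $p$. Call bond $i$ \emph{good} if $|u_i|\le\delta$, and let $B$ be the number of bad bonds. We assume that for some $\delta>0$:
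\begin{itemize}
\item[(A)] When all bonds of $I$ are good, $V_I$ agrees with a $C^3$ function of $(\mathbf t_i)_{i\in I}$ whose derivatives of orders $0$ to $3$ are bounded by $Ce^{-c|I|}$.
\item[(B)] The sum of the $V_I$ over intervals containing a bad bond is at least $-CB$.
\end{itemize}
These conditions cover smooth bending and torsional potentials, and Debye--H\"uckel repulsion. They also cover hard cores and hard limits on bending, if the fully stretched conformations stay clear of them. They remain true when $\delta$ is reduced, so we take $\delta$ small. Unless every joint is taut, (A) is needed only for continuity and the bound of order zero.

Define
\[
Z_n=\E\,e^{-V+F(z-n\ell)},\qquad g_n=-\frac1n\ln Z_n,\qquad x_n=\frac{\la z\ra}{n\ell}.
\]
Then $g_n$ is concave in $F$, and $g_n'=\ell(1-x_n)$. We always let $n\to\infty$ first. Statements about $g$ and $x$ hold for both the upper and the lower limit.

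Expansions of $g$ can be differentiated. Suppose $g=G+O(\varepsilon(F))$, where $\varepsilon$ decreases to zero and $G''=O(F^{-2})$. By concavity, $g_n'$ lies between its two difference quotients with step $F\sqrt{\varepsilon(F/2)}$. Hence
\begin{equation}\label{diff}
\ell(1-x)=G'(F)+O\big(\sqrt{\varepsilon(F/2)}/F\big).
\end{equation}

Let $U$ be the sum of the $V_I$ over intervals of good bonds, and put $Z^{(w)}=\E[w^Be^{-U+F(z-n\ell)}]$, with $0^0=1$. By (B), $Z^{(0)}\le Z_n\le Z^{(w)}$ for $w=e^C$. It therefore suffices to expand the free energy $g^{(w)}$ of $Z^{(w)}$ for each fixed $w\ge0$, with coefficients independent of $w$. Adding a bond at either end multiplies $Z^{(w)}$ by at most an $n$-independent factor, so we may choose where the chain starts and stops.

Under $\E$ the polar angles have the joint density $\Omega(\theta_1)\prod_ik_i(\theta_i,\theta_{i+1})\,\Omega(\theta_{N+1})$, with $\Omega=\sqrt{(\sin\theta)/2}$. At a free joint $k_i=\Omega(\theta)\Omega(\theta')$. At a fixed joint the spherical law of cosines gives
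\begin{equation}\label{kernel}
k_i=\frac{\sqrt{\sin\theta\sin\theta'}}{\pi\sqrt{D_i}},\qquad D_i=[\cos\gamma_i-\cos(\theta+\theta')]\,[\cos(\theta-\theta')-\cos\gamma_i]
\end{equation}
where $D_i>0$, and $k_i=0$ elsewhere. The azimuth increment $\Delta_i$ is uniform at a free joint. At a fixed joint it obeys
\begin{equation}\label{az}
\cos\gamma_i=\cos\theta\cos\theta'+\sin\theta\sin\theta'\cos\Delta_i,\qquad\text{so that}\qquad \sin^2\Delta_i=\frac{D_i}{(\sin\theta\sin\theta')^2},
\end{equation}
and its two possible values are equally likely. We write $\sigma_i$ for the uniform angle or the fair sign. The $\sigma_i$ are independent of each other and of the polar angles.

Between good bonds, with $A_i$ smooth and positive,
\begin{equation}\label{local}
k_i=A_i(u_i,u_{i+1})\,H_i(u_i,u_{i+1}),\qquad H_i=\prod_{j\ \rm axial}u_j^{1/2}\prod_{s\ \rm active}s^{-1/2}.
\end{equation}
The products refer to the bonds and constraints of joint $i$, and $H_i=0$ where one of these $u_j$ or $s$ is negative. Active constraints are linear in $u$, so $H_i$ is homogeneous. The transfer operator on $L^2(0,\pi)$ has the kernel $T_i=\chi_i\,k_i\,e^{-FE_i}\chi_{i+1}$, where $\chi$ is $1$ for a good bond and $\sqrt w$ for a bad one.

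The operator $k_i$ has the orthonormal eigenfunctions $\sqrt{2l+1}\,\Omega\,P_l(\cos\theta)$. Its eigenvalues are $P_l(\cos\gamma_i)=O(l^{-1/2})$, or $\delta_{l0}$ at a free joint. This has two consequences. First, $\|k_i\|=1$, so by~\eqref{energy} the part of $T_i$ involving a bad bond has norm $O(e^{-cF})$. Second, any product of five $k_i$ has a kernel below $C\,\Omega\otimes\Omega$. If a kernel $K\ge0$ is below a multiple of a product of $k_i$, then $K^5$ is compact and $\|K^{n+10}\|\le C\la\Omega,K^n\Omega\ra\le C\|K^n\|$. Hence $\la\Omega,K^n\Omega\ra^{1/n}$ tends to the spectral radius $\rho(K)$.

\subsection{The FJC law holds with a quantized amplitude}\label{sec:one}
Suppose first that some joint is not taut, and number it $p$. Cut the chain into blocks of $J=Lp$ bonds, and delete the terms of $U$ that cross a cut. By (A), this changes $g^{(w)}$ by at most $C/L$, uniformly in $F$. The remaining free energy is $-L^{-1}\ln\rho(K)$, where
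\begin{equation}\label{block}
K(\theta_1,\theta_{J+1})=\int\E_\sigma\big[e^{-U_{\rm block}}\big]\prod_{i=1}^JT_i(\theta_i,\theta_{i+1})\,d\theta_2\cdots d\theta_J .
\end{equation}
We fix $L$ and show that, after the unitary rescaling $X_i=\sqrt F\,u_i$, the operator $F^{L\kappa}K$ converges in norm on $L^2(\mathbb R)$. Bad bonds contribute $O(e^{-cF})$ and are dropped, which removes the dependence on $w$.

Let joint $i$ have $r_i$ axial bonds and $q_i$ marginal constraints, and put $\kappa_i=\frac12+\frac14(r_i-q_i)$. These numbers add up to $\kappa$ over a period. At a taut joint $\kappa_i=\frac12$, and we integrate over $S_i=Fs_i$ in place of $X_{i+1}$. Then $X_{i+1}=\pm X_i\pm S_i/\sqrt F$. By~\eqref{energy} and~\eqref{local},
\begin{equation}\label{dom}
F^{\kappa_i}T_i\,d\theta_{i+1}\le Ce^{-c(X_i^2+X_{i+1}^2)}\times
\begin{cases}S_i^{-1/2}e^{-m_iS_i}\,dS_i&\text{at a taut joint,}\\ H_i(X_i,X_{i+1})\,dX_{i+1}&\text{otherwise.}\end{cases}
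\end{equation}
In the second line $H_i(X,X')$ is either bounded by a polynomial, or equal to $(\pm X\pm X')^{-1/2}$, or, up to exchanging the variables, equal to $X^{1/2}(X^2-X'^2)^{-1/2}\le(X-|X'|)^{-1/2}$. In each case the integral of $(1+H_i^{3/2})e^{-c(X^2+X'^2)}$ over either variable is bounded. By Schur's test, all the $F^{\kappa_i}T_i$ are bounded in norm. By the same test, replacing $H_i$ by $\min(H_i,\Lambda)$ at the non-taut joints changes $F^{L\kappa}K$ by $O(\Lambda^{-1/2})$ in norm, uniformly in $F$.

After this truncation the integrand converges almost everywhere as $F\to\infty$. For the factors $T_i$ this follows from~\eqref{local} and the expansion of $W_i$. For $U_{\rm block}$ it follows from continuity, because the conformation converges at fixed $X$, $S$ and $\sigma$. Indeed, by~\eqref{az}, $\Delta_i$ is continuous in the polar angles at a fixed joint with no axial bond. At a fixed joint with an axial bond, $\cos\Delta_i\to X'/X$, where $X$ belongs to the axial bond.

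Since joint $J$ is not taut, $X_1$ and $X_{J+1}$ are independent variables. Dominated convergence, with the bound~\eqref{dom}, now shows that the truncated kernel converges in the Hilbert--Schmidt norm to a kernel $K_\infty^\Lambda$. Letting $\Lambda\to\infty$, we find that $F^{L\kappa}K$ converges in norm to a compact operator $K_\infty$, with $K_\infty\ge K_\infty^\Lambda$ pointwise.

It remains to check that $\rho(K_\infty)>0$. For a marginal $s$, the maximum of $m_s$ subject to~\eqref{KT} is zero. Linear programming duality then gives a periodic displacement $X$ on which all active constraints are nonnegative, $s(X)\ge1$, and $\sum_{i=1}^p b_i\sin\theta_i^*X_i=0$. By~\eqref{KT}, the last equality forces all taut constraints to vanish on $X$. Add these displacements over the marginal $s$, and set $X_i=1$ for bonds with two free joints. On the resulting sequence $X^0$, taut constraints vanish, while marginal constraints and axial coordinates are positive. The limiting integrand is therefore bounded below for $X$ near $X^0$ and $S_i\in[1,2]$. So $K^\Lambda_\infty\ge c$ on a square around $(X_1^0,X_1^0)$, and $\rho(K_\infty)>0$.

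The spectral radius is norm continuous at compact operators~\cite{Kato}. Hence
\[
g^{(w)}=\kappa\ln F-L^{-1}\ln\rho(K_\infty)+O(1/L)+o(1).
\]
Since $L$ is arbitrary, $g-\kappa\ln F$ has a finite limit, and~\eqref{diff} gives~\eqref{law1}. The remaining case, in which all joints are taut and $r=q=0$, is contained in Result 2 below. Together they establish the following.

\medskip\noindent\textbf{Result 1.} \emph{For every periodic backbone with free or fixed joints as above, and every interaction obeying (A) and (B), the long chain satisfies~\eqref{law1} as $f\to\infty$.}\medskip

When $q=0$, the amplitude is the one suggested by equipartition in a short chain. Each marginal constraint lowers it by $1/4$.

\subsection{Planar backbones have a half-integer correction}\label{sec:two}
Now let every joint be taut, and for the moment let $U=0$. Choose signs $\eta_i$ that flip at the joints with $s_i=u_i+u_{i+1}$ and stay the same at the others. With $y_i=\eta_iu_i$,
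\begin{equation}\label{walk}
y_{i+1}-y_i=\epsilon_is_i,\qquad\epsilon_i=\pm1 .
\end{equation}
By~\eqref{az}, the fully stretched state has $\Delta_i^*=\pi$ where $\eta$ flips and $\Delta_i^*=0$ elsewhere. It is planar, with signed bond inclinations $\eta_i\theta_i^*$. We double $p$ if necessary to make $\eta$ periodic. This leaves $\theta^*$ and $a$ unchanged.

Equation~\eqref{KT} now reads $\eta_ib_i\sin\theta_i^*=\epsilon_{i-1}m_{i-1}-\epsilon_im_i$. Thus $-\epsilon_im_i$ is the transverse coordinate of the atom at joint $i$, measured from an axis in the plane that is parallel to the force. The solutions $m_i+t\epsilon_i$ correspond to moving this axis. Both signs $\epsilon_i$ occur, because $\sum_{i=1}^p\epsilon_is_i=0$ for periodic angles, while all $s_i$ are positive at $\theta\equiv\pi/2$. So the positive solutions form a bounded open interval in $t$, on which $\sum\epsilon_i/(m_i+t\epsilon_i)$ decreases from $+\infty$ to $-\infty$. The $m_i$ in~\eqref{law2} are the unique positive solution with
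\begin{equation}\label{axis}
\sum_{i=1}^p\frac{\epsilon_i}{m_i}=0 .
\end{equation}

Put $h=F^{-1/4}$, $y=h^3Y$ and $\tau_i=A_i(0,0)\sqrt{\pi/Fm_i}$. By~\eqref{local}, the good part of $\hat T_i=T_i/\tau_i$ acts as
\begin{equation}\label{That}
\varphi\mapsto\big\la\Gamma_i(Y,Y')\,\varphi(Y')\big\ra_{S_i},\qquad Y'=Y+h\epsilon_iS_i,\qquad \Gamma_i=\frac{A_i(u_i,u_{i+1})}{A_i(0,0)}\,e^{-F(W_i+W_{i+1})/2},
\end{equation}
with $\Gamma_i=0$ unless both bonds are good. Here $S_i$ has the density $\sqrt{m_i/\pi S}\,e^{-m_iS}$, with mean $1/2m_i$ and variance $1/2m_i^2$. By~\eqref{axis}, the step $\sum\epsilon_iS_i$ over a period has mean zero and variance $v=\sum_{i=1}^p1/2m_i^2$. For good bonds,
\begin{equation}\label{Gamma}
e^{-Ch^2(1+Y^2+Y'^2)}\le\Gamma_i\le e^{Ch^4-ch^2(Y^2+Y'^2)} .
\end{equation}
The in-plane tilt $Y$ is thus a random walk in a weak harmonic well. Replacing such a transfer operator by a Schr\"odinger operator is a familiar device~\cite{SSF}. Since $\hat T=\hat T_1\cdots\hat T_p$ need not be symmetric, we justify it directly.

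Let $\varphi$ be a polynomial times $\varphi_0=\exp(-\frac12\sqrt{\ell/v}\,Y^2)$. Taylor's formula in $h$, applied to~\eqref{That}, gives $\hat T\varphi=\sum_{j<k}h^j\mathcal L_j\varphi+O(h^k)$ in $L^2$ for every $k$. The remainder is controlled because the $h$-derivatives of $\Gamma_i$ grow polynomially in $Y$ and $S_i$, $\varphi$ decays rapidly, and $S_i$ has all moments. The $\mathcal L_j$ are differential operators with polynomial coefficients, independent of $w$. They have parity $(-1)^j$, because $(h,Y)\to(-h,-Y)$ leaves $y$ and $s_i$ unchanged. The first three are
\[
\mathcal L_0=1,\qquad\mathcal L_1=0,\qquad\mathcal L_2=\tfrac12v\,\partial_Y^2-\tfrac12\ell\,Y^2 .
\]
The oscillator $\mathcal L_2$ has the top eigenvalue $\lambda_2=-\frac12\sqrt{\ell v}$, with eigenfunction $\varphi_0$, and $\mathcal L_2-\lambda_2$ is invertible on the span of the other Hermite functions. The usual perturbation recursion therefore gives, for every $k$, finite sums
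\begin{equation}\label{quasi}
\varphi_h=\varphi_0+h\varphi_1+\cdots,\qquad\lambda_h=1+\lambda_2h^2+\lambda_4h^4+\cdots,\qquad\|\hat T\varphi_h-\lambda_h\varphi_h\|=O(h^k).
\end{equation}
Odd powers are absent from $\lambda_h$ by parity.

To identify $\lambda_h$ with $\rho=\rho(\hat T)$, we first need a lower bound. Start the walk anywhere in $[-1,1]$ and run it for $M=\lceil h^{-2}\rceil$ periods. By Donsker's theorem, with probability at least $c$ it stays in $[-2,2]$ and ends in $[-1,1]$. By~\eqref{Gamma}, such paths have weight at least $c$. Hence $\hat T^M1_{[-1,1]}\ge c\,1_{[-1,1]}$, and $\rho\ge1-Ch^2$.

By the Krein--Rutman theorem, there is a unit vector $\psi_h\ge0$ with $\hat T^*\psi_h=\rho\psi_h$. By~\eqref{Gamma}, the good part of $\hat T$ has a kernel below that of $e^{Ch^4}\mathsf G\mathsf P$. Here $\mathsf G$ multiplies by $e^{-ch^2Y^2}$, and $\mathsf P$ averages over the shift $h\sum\epsilon_iS_i$. Therefore $\|\mathsf P^*\mathsf G\psi_h\|\ge1-Ch^2$. Since $\|\mathsf P\|=1$ and $0\le\mathsf G\psi_h\le\psi_h$, both $\|\mathsf G\psi_h\|$ and $\|\mathsf P^*\psi_h\|$ are at least $1-Ch^2$. The Fourier multiplier of $\mathsf P$ at wave number $\nu$ has modulus $\prod_i(1+h^2\nu^2/m_i^2)^{-1/4}$. It follows that
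\[
\int_{|Y|>\Lambda}\psi_h^2\,dY+\int_{|\nu|>\Lambda}|\hat\psi_h|^2\,d\nu\le\frac C{\Lambda^2}\qquad(1\le\Lambda\le1/h).
\]
By the Riesz--Kolmogorov criterion, every sequence $\psi_h$ with $h\to0$ has a subsequence converging in $L^2$. The limit is a nonnegative unit vector, so its overlap with $\varphi_0$ is positive. Thus $\la\psi_h,\varphi_h\ra\ge c$ for small $h$. Pairing~\eqref{quasi} with $\psi_h$ now gives $\rho=\lambda_h+O(h^k)$. To all orders in $F^{-1/2}$, with coefficients independent of $w$, we have proved
\begin{equation}\label{gideal}
g^{(w)}=-\sum_{i=1}^p\ln\tau_i-\ln\rho=\frac p2\ln F+G_0+\frac12\sqrt{\frac{\ell v}{F}}+\frac{G_2}F+\cdots\qquad(U=0).
\end{equation}

\subsection{Interactions do not change the correction}
Let $\la\cdot\ra_0$ be the normalized average with weight $w^Be^{-F\sum E_i}$ relative to $\E$. Interactions add $-n^{-1}\ln\la e^{-U}\ra_0$ to~\eqref{gideal}. To differentiate the $F^{-1/2}$ term by~\eqref{diff}, we need this quantity up to $o(1/F)$.

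Put $\omega_i=\sigma_i\sqrt{s_i}$ if both bonds at joint $i$ are good, and $\omega_i=0$ otherwise. Note that $\omega_i^2\le|u_i|+|u_{i+1}|$. By~\eqref{az}, between good bonds $\Delta_i-\Delta_i^*$ is $\omega_i$ times a smooth function of $(u_i,u_{i+1})$.

Expand the function in (A) to second order in the $y_i$ and the $\Delta_i-\Delta_i^*$. A common shift of all $y_i$ at $\Delta=\Delta^*$ is a rigid rotation, so the coefficients of the terms linear in $y$ add up to zero. By~\eqref{walk}, these terms are a linear combination of the $\omega_i^2$. Thus $V_I$ is a polynomial of degree two in $\omega$, up to an error $Ce^{-c|I|}\sum_{i,j\in I}(u_i^2+|u_i\omega_j|)$. Including these polynomials also for intervals with a bad bond costs at most $CB\le C'\sum u_i^2$. Summing over $I$ gives, for every $\varepsilon>0$,
\begin{equation}\label{Uexp}
U=nU_0+\sum_i\beta_i\omega_i+\sum_{i,j}Q_{ij}\omega_i\omega_j+R,\qquad|R|\le C+\varepsilon\sum_i\omega_i^2+C_\varepsilon\sum_iu_i^2 .
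\end{equation}
The coefficients are periodic and independent of $w$, and $|Q_{ij}|\le Ce^{-c|i-j|}$.

The variables $\zeta_i=\sqrt F\,\omega_i$ are dominated by nearly Gaussian independent ones. Fix $\theta_i$ and a small $c_0>0$, and draw $\sigma_i$ and $\theta_{i+1}$ with the weight
\[
\frac{\Omega(\theta_i^*)}{\Omega(\theta_{i+1}^*)}\,\frac{\Omega(\theta_{i+1})}{\Omega(\theta_i)}\,\frac{T_i(\theta_i,\theta_{i+1})}{\tau_i}\,e^{c_0Fu_{i+1}^2}.
\]
For two good bonds, this is the law of $S_i=\zeta_i^2$ times a factor at most $\prod_{j=i,i+1}e^{C|u_j|-cFu_j^2}\le e^{C'/F}$. The rest has mass $O(e^{-cF})$, because $k_i\,\Omega(\theta_{i+1})/\Omega(\theta_i)$ is a transition probability. So the measure of $\zeta_i$ is at most $\mu_i=(1+o(1))\mathcal N_i+o(1)\delta_0$, uniformly in $\theta_i$, where $\mathcal N_i$ is the centered Gaussian law of variance $1/2m_i$. Integrating joint by joint from the far end, and using~\eqref{gideal} for the normalization, we get for every $\Psi\ge0$
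\begin{equation}\label{gauss}
\Big\la e^{c_0F\sum u_i^2}\,\Psi(\zeta)\Big\ra_0\le e^{n\,o(1)}\int\Psi\prod_id\mu_i .
\end{equation}

The functional $\Pi(\A)=(F/n)\ln\la e^{\A}\ra_0$ is convex and increasing in $\A$. Call $\A$ \emph{negligible} if $\limsup_F\limsup_n\Pi(t\A)\le0$ for all real $t$. By convexity, negligible quantities form a vector space, and $\Pi(\A)\to0$ for them because $\Pi(\A)\ge-\Pi(-\A)$. Jensen's inequality gives, for $\vartheta>0$ and large $F$,
\begin{equation}\label{jensen}
\Pi(t\A)\le\frac{|t|}{\vartheta n}\ln\big\la e^{\pm\vartheta F\A}\big\ra_0,\qquad\pm=\operatorname{sign}t .
\end{equation}
The following three quantities are negligible.
\begin{enumerate}
\item $\sum u_i^2$. For $t>0$ use~\eqref{jensen} with $\vartheta=c_0$ and~\eqref{gauss} with $\Psi=1$. For $t<0$ there is nothing to prove.
\item $\A=\sum M_{ij}\omega_i\omega_j-\sum M_{ii}/2Fm_i$, for any matrix $M$ of bounded norm. Here $F\A$ is a centered quadratic form in $\zeta$. If $k$ of the $\zeta_i$ are zero and the others have the laws $\mathcal N_i$, the determinant formula bounds the mean of $e^{\pm\vartheta F\A}$ by $e^{C\vartheta^2N+Ck}$ for small $\vartheta$. Summing over the zeros in~\eqref{gauss} gives $\Pi(t\A)\le C|t|\vartheta+o(1)$, and $\vartheta$ is arbitrary.
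\item $R$. By the first two items, $|R|$ is at most a negligible quantity plus $C\varepsilon n/F$, and $\varepsilon$ is arbitrary.
\end{enumerate}

For the linear term $\A_0=-\sum\beta_i\omega_i$, averaging over the signs turns $e^{t\A_0}$ into $\prod\cosh(t\beta_i\omega_i)$. Its logarithm is $\frac12t^2\sum\beta_i^2\omega_i^2+O(\sum u_i^2)$. Hence $\Pi(t\A_0)\to t^2\sum_{i=1}^p\beta_i^2/4m_i$. Adding a negligible $\A$ does not change the limit at $t=1$, as one sees by letting $\lambda\uparrow1$ in the convexity bounds
\[
\frac1\lambda\Pi(\lambda\A_0)-\frac{1-\lambda}\lambda\Pi\Big(\frac{-\lambda\A}{1-\lambda}\Big)\le\Pi(\A_0+\A)\le\lambda\Pi\Big(\frac{\A_0}\lambda\Big)+(1-\lambda)\Pi\Big(\frac{\A}{1-\lambda}\Big).
\]
Therefore
\[
-\frac1n\ln\la e^{-U}\ra_0=U_0+\frac1F\sum_{i=1}^p\frac{2Q_{ii}-\beta_i^2}{4m_i}+o(1/F).
\]
There is no term in $F^{-1/2}$, and the coefficients are independent of $w$. Adding~\eqref{gideal} and applying~\eqref{diff} gives $\ell(1-x)=p/2F-\frac14\sqrt{\ell v}\,F^{-3/2}+o(F^{-3/2})$, which is~\eqref{law2}.

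\medskip\noindent\textbf{Result 2.} \emph{If every joint is taut, the long chain satisfies~\eqref{law2} for every interaction obeying (A) and (B), with the $m_i$ fixed by~\eqref{KT} and~\eqref{axis}. Without interactions, $x$ has an asymptotic expansion to all orders in $f^{-1/2}$.}\medskip

At large force, Eq.~\eqref{TT} gives $1-x=(\xi_t/a)[1-\alpha^{-1}(\fh/f)^{\alpha/2}+\cdots]$. It agrees with Result 2 only for $\alpha=1$ and $\fh=\fs$. That exponent lies outside the range allowed in Ref.~\cite{TT}, whatever virtual bond is chosen. Moreover, torsional potentials change $\xi_p$ but leave $a$ and $\fs$ untouched, so the persistence length does not govern the leading correction.

\section{The freely rotating chain to third order}
The FRC has one bond length $b$, one angle $\gamma$, and $V=0$. Equations~\eqref{KT} and~\eqref{axis} are solved by $\theta^*=\gamma/2$ and $m=\frac b2\sin\frac\gamma2$. With $\ell=b\cos\frac\gamma2$ per bond,
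\begin{equation}\label{FRC}
a=2b\cos\frac\gamma2,\qquad F_*\equiv\frac{\fs}{k_BT}=\frac{\ell}{8m^2}=\frac{\cos(\gamma/2)}{2b\sin^2(\gamma/2)} .
\end{equation}
For the next term we use the one-bond operator $\hat T_1$ in the variable $u$, for which $u'=-u+s$. Its square is the operator $\hat T$ above, so it suffices to find an approximate eigenfunction close to the oscillator ground state.

From~\eqref{kernel}, $A(u,u')/A(0,0)=1+\beta s+O(u^2+u'^2)$ with $\beta=\frac12\cot\frac\gamma2-\frac14\cot\gamma$. The first four cumulants of $S$ are $1/2m$, $1/2m^2$, $1/m^3$ and $3/m^4$. We remove the mean by writing $u=h^3Y+h^4/4m$. With $\mathsf R$ the reflection $Y\to-Y$, expanding through order $h^4$ gives
\[
\hat T_1=\mathsf R\Big[1+h^2\mathcal M+\frac{h^3}{6m^3}\partial^3+h^4\Big(\frac{\mathcal M^2}2+\frac{\partial^4}{8m^4}+\frac\beta{2m}-\frac\ell{32m^2}\Big)+\cdots\Big],\qquad\mathcal M=\frac{\partial^2}{4m^2}-\frac{\ell Y^2}2 .
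\]
The ground state $\varphi_0$ has $\mathcal M\varphi_0=-\sqrt{F_*}\,\varphi_0$ and $\la\partial^4\ra=\frac32\ell m^2$. The term of order $h^3$ is odd, and is cancelled by adding $-h^3\varphi_0'''/12m^3$ to $\varphi_0$. An even correction of order $h^2$ reduces the term of order $h^4$ to its mean value in $\varphi_0$. Since $\beta/2m=\frac14F_*(3+\tan^2\frac\gamma2)$, we obtain
\[
\ln\rho(\hat T_1)=-h^2\sqrt{F_*}+h^4\Big(\frac{5\ell}{32m^2}+\frac\beta{2m}\Big)+\cdots=-\sqrt{\frac{F_*}F}+\Big(2+\frac14\tan^2\frac\gamma2\Big)\frac{F_*}F+\cdots .
\]
The expansion exists to all orders, so~\eqref{diff} allows termwise differentiation:
\begin{equation}\label{three}
1-x=\frac{\xi_t}{2b\cos(\gamma/2)}\left[1-\sqrt{\frac{\fs}f}+\Big(4+\frac12\tan^2\frac\gamma2\Big)\frac{\fs}f+O\Big(\Big(\frac{\fs}f\Big)^{3/2}\Big)\right].
\end{equation}

The error is uniform in $0<\gamma<\pi/2$. To see this, measure angles, including $\delta$, in units of $\gamma$, and measure $F$ in units of $1/b\gamma^2$. The rescaled $m$, $\ell$ and $F_*$ are then bounded above and below. The rescaled $A$ is bounded below on good bonds, and the derivatives of $A$ and $W$ are uniformly bounded there. The bounds $W\ge cu^2$ and $\|k\|=1$ also hold uniformly. These are the only inputs of Section~\ref{sec:two}, whose compactness argument applies equally to sequences along which $\gamma$ varies.

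For small $\gamma$ we have $a\simeq2b$, which proves the numerical law of Ref.~\cite{LNK}. Also $\xi_p\simeq2b/\gamma^2$, so $\fs\simeq4k_BT\xi_p/a^2$. This is the crossover force $\fh$ of Ref.~\cite{TT} with $c=4$. Equation~\eqref{three} proves that the FJC law holds for $f\gg\fh$, however stiff the FRC is.

\section{Analysis of specific backbones}
The numbers below are values of the formulas at $k_BT=4.14$ pN\,nm. They are not fits to data.

\textbf{Chains with free joints}: Here $r=p$ and $q=0$, so $a$ is the mean bond length. This proves the FJC limit proposed in Ref.~\cite{TT} for the polynomial and finitely bendable models considered there. It also applies to bond angles of finite stiffness~\cite{ZB}, which a large enough force straightens.

\textbf{Carbon backbones}: For $b=0.153$ nm and $\gamma=69^\circ$~\cite{ZB}, we get $a=0.252$ nm and $\fs=35$ pN, for any smooth torsional potential. The large-force limit of the FRC formula of Zhu and Brassart (their Eq.~8) has $a=2b\cos\frac\gamma2/(\cos\frac\gamma2+\sin^2\frac\gamma2)$, which is 13\% below the exact value at this angle. The two corrections in~\eqref{three} have opposite signs, and the first exceeds the second only above about $18\fs$. Equation~\eqref{law2} should therefore not be used as an interpolation near $\fs$.

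\textbf{Two alternating angles}: Let $p=2$ and $\gamma_2<\gamma_1$. Solve $\theta_1+\theta_2=\gamma_1$ and $b_1\sin\theta_1=b_2\sin\theta_2$, and put $\gamma_c=|\theta_1-\theta_2|$. For $\gamma_2>\gamma_c$, as in siloxanes, the second joint has no active constraint. Then $a=\ell$, the length of the virtual bond across the first joint. For $\gamma_2<\gamma_c$ both joints are taut, and Result 2 applies with $a=\ell$. At $\gamma_2=\gamma_c$ the second joint has a marginal constraint, so $\kappa=3/4$ and $a=4\ell/3$. The effective link is then longer than the whole repeat unit.

\textbf{Polypeptides}: Take the lengths $0.146$, $0.152$ and $0.133$ nm for N--C$_\alpha$, C$_\alpha$--C$'$ and C$'$--N, with $\gamma=69^\circ$, $64^\circ$ and $58^\circ$ at C$_\alpha$, C$'$ and N. Treat the peptide torsion as hindered by a finite potential. Then~\eqref{KT} and~\eqref{axis} hold with $\theta^*=(31.5^\circ,37.5^\circ,26.5^\circ)$ and $m=(0.0547,0.0378,0.0215)$ nm. All joints are taut, and $\ell=0.364$ nm, $a=0.243$ nm and $\fs=67$ pN. The asymptotic link length of this model is two thirds of the rise per residue.

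\section{Conclusions}
The FJC law holds for periodic backbones with fixed bond angles, and its amplitude follows from counting bonds and constraints in the fully stretched state. For planar backbones the first correction is of relative order $f^{-1/2}$, and it too is determined by the geometry alone. These exact coefficients replace the virtual bond assumption and the fitted exponent in the high-force limit of Eq.~\eqref{TT}.

The results are asymptotic, and they do not give the curve within the crossover from the WLC regime. With interactions, the force at which they become accurate depends on $V$, and we have not estimated it. Bond stretching and completely frozen torsions lie outside the model. In real molecules the deformation of bonds and angles must be included before the corrections can be compared with measurements.

\begin{thebibliography}{99}
\bibitem{MS} Marko, J.~F.; Siggia, E.~D. \emph{Macromolecules} \textbf{1995}, \emph{28}, 8759--8770.
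\bibitem{LNK} Livadaru, L.; Netz, R.~R.; Kreuzer, H.~J. \emph{Macromolecules} \textbf{2003}, \emph{36}, 3732--3744.
\bibitem{Rosa} Rosa, A.; Hoang, T.~X.; Marenduzzo, D.; Maritan, A. \emph{Macromolecules} \textbf{2003}, \emph{36}, 10095--10102.
\bibitem{TT} Toan, N.~M.; Thirumalai, D. Theory of biopolymer stretching at high forces. arXiv:0909.1831, \textbf{2009}.
\bibitem{Tk} Tkachenko, A.~V. Elasticity of strongly stretched ssDNA. arXiv:q-bio/0703027, \textbf{2007}.
\bibitem{DCR} Dobrynin, A.~V.; Carrillo, J.-M.~Y.; Rubinstein, M. \emph{Macromolecules} \textbf{2010}, \emph{43}, 9181--9190.
\bibitem{Hanke} Hanke, F.; Serr, A.; Kreuzer, H.~J.; Netz, R.~R. \emph{EPL} \textbf{2010}, \emph{92}, 53001.
\bibitem{ZB} Zhu, J.; Brassart, L. Stretching response of a polymer chain with deformable bonds. arXiv:2502.08602, \textbf{2025}.
\bibitem{BO} Benbernou, N.; O'Rourke, J. On the maximum span of fixed-angle chains. arXiv:0801.0258, \textbf{2008}.
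\bibitem{BS} Borcea, C.~S.; Streinu, I. Extremal configurations of hinge structures. arXiv:0812.1375, \textbf{2008}.
\bibitem{Kato} Kato, T. \emph{Perturbation Theory for Linear Operators}, 2nd ed.; Springer: Berlin, 1976; Chapter IV, \S3.
\bibitem{SSF} Scalapino, D.~J.; Sears, M.; Ferrell, R.~A. \emph{Phys. Rev. B} \textbf{1972}, \emph{6}, 3409--3416.
\end{thebibliography}
\end{document}
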